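\documentclass[12pt,reqno]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\title[Optimal constants for enstrophy growth]{Optimal constants and extremal data for enstrophy growth in viscous scalar conservation laws}
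\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the enstrophy of a viscous Burgers flow on the unit circle never exceeds $\cE_0+\cE_0^{3/2}/(96\nu)$, and that both constants are optimal. We also solve the maximization problem of Ayala and Protas at leading order: we find the maximal enstrophy at each time, the exact order of the viscous correction, and the limiting maximizers, which are triangular waves. The optimal constant in the bound of Albritton and De Nitti is determined for every Lipschitz flux on the line, and a sharp bound is proved for unidirectional convex fluxes in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the viscous Burgers equation
\begin{equation}\label{eq:burgers}
\begin{cases}
\p_t u+u\,\p_x u=\nu\,\p_x^2u, & t>0,\ x\in\T:=\R/\Z,\\
u(0,x)=u_0(x), & x\in\T,
\end{cases}
\end{equation}
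with viscosity $\nu>0$ and a datum $u_0\in H^1(\T)$ of mean zero. We ask how large the enstrophy $\cE(t):=\|\p_xu(t,\cdot)\|_{L^2}^2$ can become, given its initial value $\cE_0$.

The largest instantaneous growth rate was found by Lu and Doering~\cite{LD}. Ayala and Protas~\cite{AP} then posed the problem of \emph{maximizing $\cE(t)$ over all data of enstrophy $\cE_0$}, both at a given time and over all times. Their computations indicated a maximum of order $\cE_0^{3/2}$ at fixed viscosity, and Pelinovsky~\cite{P1,P2} constructed solutions which reach this order. Rescaling amplitude and time replaces $(\cE_0,\nu,t)$ by $(1,\nu\cE_0^{-1/2},t\cE_0^{1/2})$, so the conjectured bound reads
\begin{equation}\label{eq:AD}
\sup_{t\ge0}\cE(t)\le C_0(1+\nu^{-1})\qquad\text{whenever }\cE_0\le1 .
\end{equation}
Biryuk~\cite{Bi} had obtained such a bound with a constant involving higher norms of $u_0$. Albritton and De Nitti~\cite{AD} proved~\eqref{eq:AD} with an unspecified absolute constant, using the decay of the total variation and heat kernel estimates, and they extended it to general scalar conservation laws. This settles the exponent; see the recent survey~\cite[Section 3.1]{Pr}. It leaves open the value of the maximum and the shape of the maximizers, and these are the subject of the present paper.

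The answer can be guessed as follows. A viscous shock with jump $d$ carries enstrophy $d^3/(12\nu)$. If $u_0$ drops by $d$ along an arc of length $\ell$, the characteristics from its endpoints meet at time $t$ when $d=\ell/t$. On the other hand, $\cE_0\le1$ forces $d^2\le\ell(1-\ell)$. Together these give $d\le t/(1+t^2)$, which suggests that the largest value of $\nu\cE(t)$ is close to
\begin{equation}
\Phi(t):=\frac1{12}\Big(\frac{t}{1+t^2}\Big)^3,\qquad\text{with}\qquad\max_{t>0}\Phi(t)=\Phi(1)=\frac1{96}.
\end{equation}
The difficulty is that the data may depend on $\nu$ and the bound must hold at every instant. One has to exclude any overshoot while shocks form or collide. Our first result does so for every viscosity. We write $\osc u_0:=\sup u_0-\inf u_0$.

\begin{theorem}[Optimal upper bound for the viscous Burgers equation]\label{th:main}
For every $\nu>0$ and every $u_0\in H^1(\T)$ of mean zero, the solution of~\eqref{eq:burgers} satisfies
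\begin{equation}\label{eq:main}
\cE(t)\le\cE_0+\frac{(\osc u_0)^2\,\|u_0'\|_{L^1}}{24\,\nu}\le\cE_0+\frac{\cE_0^{3/2}}{96\,\nu}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

The coefficient of $\cE_0$ cannot be lowered, as one sees by taking $t=0$ and $\nu\to\infty$. The next theorem shows that $1/96$ cannot be lowered either. Let $W_t$ be the odd, $1$-periodic triangular wave given by
\begin{equation}
W_t'(x)=\begin{cases}-1/t,&|x|<\lambda_t/2,\\ t,&\lambda_t/2<|x|\le1/2,\end{cases}
\qquad\lambda_t:=\frac{t^2}{1+t^2}.
\end{equation}
Its enstrophy is $1$. We set $\dist(u_0,W_t):=\min_{h\in\T}\|u_0'-W_t'(\cdot-h)\|_{L^2}$.

\begin{theorem}[Maximal enstrophy and extremal data]\label{th:AP}
\leavevmode

\noindent{\rm(i)} Let $J\subset(0,\infty)$ be compact. There are $c,C,\nu_0>0$ such that, for $\nu\le\nu_0$ and $t\in J$, every solution of~\eqref{eq:burgers} with $\cE_0\le1$ satisfies
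\begin{equation}\label{eq:upper}
\nu\cE(t)\le\Phi(t)-c\sqrt\nu-c\dist(u_0,W_t)^2,
\end{equation}
and some solution with $\cE_0=1$ satisfies
\begin{equation}\label{eq:lower}
\nu\cE(t)\ge\Phi(t)-C\sqrt\nu .
\end{equation}

\noindent{\rm(ii)} There are absolute constants $c,C,\nu_0>0$ such that, for $\nu\le\nu_0$,
\begin{equation}\label{eq:global}
\frac1{96\,\nu}-\frac C{\sqrt\nu}\le\sup_{\cE_0=1}\,\sup_{t\ge0}\cE(t)\le\frac1{96\,\nu}-\frac c{\sqrt\nu}.
\end{equation}
Moreover, if $\cE_0\le1$ and $\nu\cE(t)\ge\frac1{96}-\eps$ with $\eps\le10^{-3}$, then $|t-1|^2+\dist(u_0,W_t)^2\le C\eps$.
\end{theorem}

At unit viscosity and large $\cE_0$, the maximal enstrophy is therefore $\cE_0^{3/2}/96$ minus a term of exact order $\cE_0^{5/4}$. The optimal time is asymptotic to $\cE_0^{-1/2}$. After normalization and translation, the optimal data converge in $H^1$ to the symmetric triangular wave $W_1$.

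We next turn to the general equation treated in~\cite{AD},
\begin{equation}\label{eq:scl}
\begin{cases}
\p_tu+\div f(u)=\nu\Delta u,&t>0,\ x\in M,\\
u(0,x)=u_0(x),&x\in M.
\end{cases}
\end{equation}
Here $f:\R\to\R^n$ is locally Lipschitz, $M$ is $\R^n$ or $\T_L^n:=(\R/L\Z)^n$, and $\cE(t):=\|\nabla u(t,\cdot)\|_{L^2}^2$. By~\cite[Theorem 1.3]{AD}, the bound~\eqref{eq:AD} holds whenever
\begin{equation}\label{eq:norm}
\|u_0\|_{L^\infty}\le1,\qquad\|\nabla u_0\|_{L^1}\le1,\qquad\|\nabla u_0\|_{L^2}\le1,
\end{equation}
with $C_0$ depending on $n$ and on the Lipschitz norm of $f|_{[-1,1]}$. For a scalar flux, an admissible shock with left state $a$ and right state $b$ dissipates energy at the rate
\begin{equation}
D_f(a,b):=(a-b)\frac{f(a)+f(b)}2-\int_b^af(k)\dd k .
\end{equation}
We use this formula for all $a,b$, and we define
\begin{equation}
C_f:=\sup\Big\{\sum_{j=1}^ND_f(a_{j-1},a_j):\ N\ge1,\ |a_j|\le1,\ \sum_{j=1}^N|a_j-a_{j-1}|\le1\Big\}.
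\end{equation}

\begin{theorem}[Conservation laws with Lipschitz flux]\label{th:lip}
Let $u$ solve~\eqref{eq:scl} with $\nu>0$ and a datum satisfying~\eqref{eq:norm}. Let $\Lambda$ be the Lipschitz constant of $f|_{[-1,1]}$.

\noindent{\rm(i)} In every dimension, $\cE(t)\le\max\{1,2\Lambda\nu^{-1}\}$ for all $t\ge0$.

\noindent{\rm(ii)} If $n=1$, then, with $C$ depending only on $\Lambda$,
\begin{equation}\label{eq:lip}
\cE(t)\le C_f\,\nu^{-1}+C(1+\nu^{-1/2})\qquad\text{for all }t\ge0 .
\end{equation}

\noindent{\rm(iii)} The constant $C_f$ is optimal for every $f$. If $M=\R$, the supremum of $\cE(t)$ over $t\ge0$ and over all data satisfying~\eqref{eq:norm} is at least $C_f\,\nu^{-1}$.
\end{theorem}

Lastly, we obtain a sharp bound in all dimensions for a class of equations which includes $\p_tu+u\,\p_1u=\nu\Delta u$. We write $r_\pm:=\max\{\pm r,0\}$.

\begin{theorem}[Multi-dimensional conservation laws with unidirectional convex flux]\label{th:multi}
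Let $n\ge1$, $b<a$, and $f=Fe_1$, where $F$ is smooth and $F''>0$ on $[b,a]$. If $b\le u_0\le a$ and $\nabla u_0\in L^1\cap L^2(M)$, then
\begin{equation}\label{eq:multi}
\limsup_{\nu\to0^+}\ \nu\sup_{t\ge0}\cE(t)\le\frac{D_F(a,b)}{a-b}\,\|(\p_1u_0)_-\|_{L^1}.
\end{equation}
On $\T_L^n$, the statement becomes false if the right-hand side is multiplied by any constant less than $1$.
\end{theorem}

We do not determine the optimal constant for a general flux when $n\ge2$; there our result is the dimension-free bound of Theorem~\ref{th:lip}(i). Nor do we identify the coefficient of $\nu^{-1/2}$ in~\eqref{eq:global}.

\section{Proofs}

For the Burgers equation, we read the Hopf--Cole formula~\cite{Ho} as an average with respect to a probability measure. Pelinovsky~\cite{P1} evaluates this average by Laplace's method, which requires a fixed smooth profile. We instead take two independent samples, which play the role of the endpoints of the arc in the heuristic above, and derive exact identities for them. For a general flux in one dimension, we use a maximum principle for areas of polygons. In higher dimensions, we use a pointwise gradient bound. We prove the upper bounds first and the lower bounds at the end.

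Let $u$ solve~\eqref{eq:burgers} and fix $t>0$. For $x\in\R$, consider the probability density on $\R$
\begin{equation}\label{eq:mu}
\mu_x(y)\propto\exp\Big(-\frac1{2\nu}\int_0^yu_0-\frac{(x-y)^2}{4\nu t}\Big).
\end{equation}
We denote its mean, variance and covariance by $\langle\cdot\rangle_x$, $\Var_x$ and $\Cov_x$. The Hopf--Cole formula states that $\langle y\rangle_x=x-tu(t,x)$. For $y<z$, put
\[
\ell:=z-y,\qquad d:=u_0(y)-u_0(z),\qquad p:=d/\ell,
\]
and, for a function $G(y,z)$, define
\begin{equation}
\E[G]:=\frac1{2\nu t}\int_0^1\iint_{y<z}G(y,z)\,\ell^2\mu_x(y)\mu_x(z)\dd y\dd z\dd x .
\end{equation}

\begin{lemma}[Two-point identities]\label{lem:id}
With $u=u(t,\cdot)$, we have
\begin{gather}
\Cov_x(y,u_0)=2\nu t\,\p_xu,\qquad\Var_x(y)=2\nu t(1-t\,\p_xu),\label{eq:cov}\\
\E[1]=1,\qquad\E[p]=0,\qquad\E[p_+]\le\tfrac12\|u_0'\|_{L^1},\label{eq:first}\\
\frac1{2\nu t}\int_0^1\Var_x(u_0)\dd x=\E[p^2]\le\cE_0,\label{eq:second}\\
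\E[d^2p]=-6\int_0^1\Var_x(u_0)\,\p_xu\dd x,\qquad\E[\ell^2]=12\nu t\big(1+t^2\cE(t)\big).\label{eq:third}
\end{gather}
If $k$ is locally Lipschitz on $[0,\infty)$ and $k'$ has polynomial growth, then
\begin{equation}\label{eq:ibp}
\E\big[(\ell/t-d)\,k(\ell)\big]=4\nu\,\E\big[k'(\ell)+2k(\ell)/\ell\big].
\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:mu} in $x$, and integrating by parts in $y$, we get respectively
\begin{equation}\label{eq:rules}
2\nu t\,\p_x\langle g\rangle_x=\Cov_x(y,g),\qquad
\Big\langle\Big(u_0+\frac{y-x}t\Big)g\Big\rangle_x=2\nu\langle g'\rangle_x .
\end{equation}
The second rule with $g=1$ gives $u=\langle u_0\rangle_x$, and the first then gives~\eqref{eq:cov}.

Now let $g$ be absolutely continuous with $g'$ periodic. Since $\mu_{x+1}=\mu_x(\cdot-1)$,
\[
\E\Big[\frac1\ell\int_y^zg'\Big]=\frac1{2\nu t}\int_0^1\Cov_x(y,g)\dd x=\langle g\rangle_1-\langle g\rangle_0=\int_0^1g' .
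\]
We take $g'=1,\,u_0',\,(u_0')_-,\,(u_0')^2$ and apply Jensen's inequality to $p=-\ell^{-1}\int_y^zu_0'$. This proves~\eqref{eq:first} and the inequality in~\eqref{eq:second}. The equality in~\eqref{eq:second} follows from the definition of $\E$.

For the same class of $g$, write $\tilde g:=g-\langle g\rangle_x$ and $\tilde y:=y-\langle y\rangle_x$. Expanding the product in the first line below, and using~\eqref{eq:rules} in the second, we find
\begin{align*}
\iint_{y<z}\ell\,\big(g(z)-g(y)\big)^3\mu_x(y)\mu_x(z)\dd y\dd z&=\langle\tilde y\tilde g^3\rangle_x+3\Var_x(g)\Cov_x(y,g),\\
2\nu t\,\p_x\langle\tilde g^3\rangle_x&=\langle\tilde y\tilde g^3\rangle_x-3\Var_x(g)\Cov_x(y,g).
\end{align*}
The function $\langle\tilde g^3\rangle_x$ is periodic in $x$. Subtracting and integrating therefore gives
\[
\E\Big[\frac{(g(z)-g(y))^3}\ell\Big]=6\int_0^1\Var_x(g)\,\p_x\langle g\rangle_x\dd x .
\]
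The choices $g=u_0$ and $g=y$ yield~\eqref{eq:third}.

Finally, apply the second rule in~\eqref{eq:rules} to the function $(z-y)_+^2\,k((z-y)_+)$, once in $z$ and once in $y$. The difference of the two identities gives~\eqref{eq:ibp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:cov}, the inequality $\Cov_x(y,u_0)^2\le\Var_x(y)\Var_x(u_0)$ reads
\begin{equation}\label{eq:CS}
(\p_xu)^2\le\frac1{2\nu}\Big(\frac1t-\p_xu\Big)\Var_x(u_0).
\end{equation}
We integrate in $x$ and use~\eqref{eq:second}, \eqref{eq:third} and~\eqref{eq:first}:
\[
\cE(t)\le\cE_0+\frac{\E[d^2p]}{12\nu}\le\cE_0+\frac{(\osc u_0)^2\,\E[p_+]}{12\nu}\le\cE_0+\frac{(\osc u_0)^2\|u_0'\|_{L^1}}{24\nu}.
\]
On the unit circle, $2\osc u_0\le\|u_0'\|_{L^1}\le\cE_0^{1/2}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:AP}]
Let $t\in J$, $\nu\le1$ and $\cE_0\le1$. Write $\lambda:=\lambda_t$ and $m_j:=\E[\ell^j]$. In Steps 1--4, constants depend only on $J$. We have $\Phi(t)=\lambda^3/(12t^3)$, and $\nu\cE(t)\le m_2/(12t^3)$ by~\eqref{eq:third}. Hence~\eqref{eq:upper} will follow if we show that, for small $\nu$,
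\begin{equation}\label{eq:goal}
\lambda^3-m_2\gtrsim\sqrt\nu+\dist(u_0,W_t)^2 .
\end{equation}
Since $\dist(u_0,W_t)\le2$, we may assume that $m_2\ge\lambda^3/2$.

\textbf{Step 1.} \emph{The deficit of an arc}. For $y\le z$, define
\begin{equation}\label{eq:delta}
\delta(y,z):=1-\frac\ell\lambda+\frac2t\Big(\frac\ell t-d\Big)=1-\ell+\frac\ell{t^2}-\frac{2d}t .
\end{equation}
If $\ell\le1$, let $e_{y,z}$ be the function on $\T$ which equals $-1/t$ on the arc $[y,z]$ and $t$ elsewhere. Since $\int_\T u_0'e_{y,z}=(t+1/t)d$, expanding the square gives
\begin{equation}\label{eq:square}
(1+t^2)\,\delta=\|u_0'-e_{y,z}\|_{L^2}^2+1-\cE_0\ge\|u_0'-e_{y,z}\|_{L^2}^2 .
\end{equation}
Put $\eta:=1/(16t^2)$. If $1<\ell\le1+\eta$, periodicity gives $|d|\le\sqrt\eta$, so that
\begin{equation}\label{eq:middle}
\delta\ge-\eta+\frac1{t^2}-\frac{2\sqrt\eta}t=\frac7{16t^2}.
\end{equation}
Longer arcs are negligible. Indeed, $\int_0^yu_0$ is periodic, so
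\[
\mu_x(y)\mu_x(z)=e^{-(\ell-1)/(2\nu t)}\mu_x(y+1)\mu_x(z-1),
\]
and consequently
\begin{equation}\label{eq:tail}
\E\big[\ell^4\mathbf 1_{\{\ell>1+\eta\}}\big]\le\frac1{2\nu t}\sup_{\ell>1+\eta}\ell^6e^{-(\ell-1)/(2\nu t)}\lesssim\nu .
\end{equation}
On these arcs $|\delta|\lesssim\ell$. We conclude that $m_j\lesssim1$ for $1\le j\le4$ and that $\E[(\ell^2+\ell^3)\delta_-]\lesssim\nu$.

\textbf{Step 2.} \emph{Moment inequalities}. Set $\Gamma:=\E[\ell^2|\delta|]+\nu$. By~\eqref{eq:delta}, the identity~\eqref{eq:ibp} becomes
\begin{equation}\label{eq:S}
\E\Big[\Big(\frac\ell\lambda-1+\delta\Big)k(\ell)\Big]=\frac{8\nu}t\,\E\big[k'(\ell)+2k(\ell)/\ell\big].
\end{equation}
We take $k=\ell^2$ and $k=\ell^3$. By Step 1,
\begin{equation}\label{eq:moments}
m_3=\lambda m_2-\lambda\Gamma+O(\nu),\qquad m_4\le\lambda m_3+C\nu .
\end{equation}
Next, \eqref{eq:ibp} with $k=\ell$ and $\E[p]=0$ give $m_2-12\nu t=t\,\E[(\ell^2-m_2)p]$. Since $\E[p^2]\le1$, it follows that $(m_2-12\nu t)^2\le t^2(m_4-m_2^2)$, and hence $m_2^2\le\lambda m_4+C\nu$. Together with~\eqref{eq:moments}, this proves
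\begin{equation}\label{eq:deficit}
m_2(\lambda^3-m_2)\ge\lambda^3\Gamma-C\nu .
\end{equation}

\textbf{Step 3.} \emph{Distance to the triangular wave}. The function $\delta$ is continuous and invariant under $(y,z)\mapsto(y+1,z+1)$. It therefore attains its minimum $\delta_0$ over $\{0\le\ell\le1\}$ at some $(y_0,z_0)$. Let $\ell_0:=z_0-y_0$. Since $\delta(y,y)=1$, we have $0\le\delta_0\le1$. For $\ell\le1$, \eqref{eq:square} gives
\[
(t+1/t)^2\,|\ell-\ell_0|\le\|e_{y,z}-e_{y_0,z_0}\|_{L^2}^2\le4(1+t^2)\,\delta .
\]
With~\eqref{eq:middle}, we get $|\ell-\ell_0|+\delta_0\lesssim\delta$ whenever $\ell\le1+\eta$. By~\eqref{eq:tail},
\[
\E\big[\ell^2(|\ell-\ell_0|+\delta_0)\big]\lesssim\Gamma .
\]
As $m_2\gtrsim1$, this implies $\delta_0\lesssim\Gamma$. It also implies $|m_3-\ell_0m_2|\lesssim\Gamma$, and comparison with~\eqref{eq:moments} yields $|\ell_0-\lambda|\lesssim\Gamma$. In particular,
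\begin{equation}\label{eq:conc}
\E\big[\ell^2|\ell-\lambda|\big]\le C_1\Gamma .
\end{equation}
Moreover, $e_{y_0,y_0+\lambda}$ is a translate of $W_t'$, so
\begin{equation}\label{eq:dist}
\dist(u_0,W_t)^2\le2\|u_0'-e_{y_0,z_0}\|_{L^2}^2+2(t+1/t)^2|\ell_0-\lambda|\lesssim\Gamma .
\end{equation}

\textbf{Step 4.} \emph{The viscous correction}. Let $\rho:=2C_1\Gamma/m_2$. By~\eqref{eq:conc} and Markov's inequality, $\E[\ell^2\mathbf 1_{\{|\ell-\lambda|<\rho\}}]\ge m_2/2$. We use~\eqref{eq:S} with
\[
k(\ell)=\ell^2\chi\Big(\frac{\ell-\lambda}\rho\Big),\qquad\chi(r):=\max\{-1,\min\{r,1\}\}.
\]
The left-hand side is at most $C\Gamma$, by~\eqref{eq:conc}. The right-hand side is at least $\frac{8\nu}t\big(\frac{m_2}{2\rho}-4m_1\big)$. Since $\rho\lesssim\Gamma$ and $\nu\le\Gamma$, we obtain $\nu/\Gamma\lesssim\Gamma$, that is, $\Gamma\gtrsim\sqrt\nu$. For small $\nu$, \eqref{eq:deficit} now gives $\lambda^3-m_2\gtrsim\Gamma$. In view of~\eqref{eq:dist}, this proves~\eqref{eq:goal}, and hence~\eqref{eq:upper}.

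\textbf{Step 5.} \emph{Short and long times}. Let $t>0$ be arbitrary. Since $\osc u_0\le1/2$, we have $\Var_x(u_0)\le1/16$, and~\eqref{eq:CS} gives $(\p_xu)^2\le(32\nu)^{-1}(t^{-1}-\p_xu)$. Hence
\[
\cE(t)\le\frac1{32\nu t},\qquad|\p_xu|\le\frac1{32\nu}+\frac1t .
\]
Inserting the second bound into the right-hand side of~\eqref{eq:CS} and using~\eqref{eq:second}, we also get $\cE(t)\le2+t/(32\nu)$. Thus $\nu\cE(t)\le\frac1{128}+2\nu$ for $t\notin[\frac14,4]$, which is less than $\frac1{96}-10^{-3}$ when $\nu$ is small. On $J=[\frac14,4]$ we have $\Phi(t)\le\frac1{96}-c|t-1|^2$. The upper bound in~\eqref{eq:global} and the last assertion of the theorem now follow from~\eqref{eq:upper}.
\end{proof}

We pass to~\eqref{eq:scl}, referring to~\cite[Section 2]{AD} for its well-posedness. For the upper bounds, we may assume that $f$ is smooth and that $\nabla u_0\in W^{j,1}\cap W^{j,\infty}$ for all $j$. Then $\nabla u$ is continuous in time with values in these spaces. To justify the reduction, mollify $u_0$, and in Theorem~\ref{th:lip} also extend $f|_{[-1,1]}$ by constants and mollify it. This increases neither $\Lambda$ nor the relevant norms of $u_0$, and $C_f$ is continuous under uniform convergence of $f$. The approximate solutions converge locally uniformly for $t>0$, and $\cE(t)$ is lower semicontinuous.

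By the maximum principle, $u$ stays between $\inf u_0$ and $\sup u_0$. Each $v=\p_iu$ solves $\p_tv+\div(f'(u)v)=\nu\Delta v$, so $\|\nabla u\|_{L^1}$ and $\|(\p_1u)_-\|_{L^1}$ do not increase. As in~\cite{AD}, testing the equation with $\Delta u$ gives
\begin{equation}\label{eq:balance}
\tfrac12\cE'\le\|\Delta u\|_{L^2}\big(\Lambda\cE^{1/2}-\nu\|\Delta u\|_{L^2}\big),
\end{equation}
and then, by the inequalities of Young and Gronwall,
\begin{equation}\label{eq:gronwall}
\cE(t)+\nu\int_0^t\|\Delta u\|_{L^2}^2\dd s\le e^{\Lambda^2t/\nu}\cE_0 .
\end{equation}

When $n=1$, the plane curve $x\mapsto(u,f(u)-\nu\p_xu)$ moves in the direction of its curvature. Bianchini and Bressan~\cite{BB} used this fact to control the area which the curve sweeps out. We attach a different functional to the same curve: the largest signed area of an inscribed polygon.

By a \emph{partition} we mean points $x_0\le x_1\le\dots\le x_N$, with $x_0=-\infty$ and $x_N=+\infty$ if $M=\R$, and with $x_N=x_0+L$ if $M=\T_L$. For each $N$, the partitions form a compact set (modulo translation by $L$ in the periodic case). Let $v_j$ and $v_j'$ be the values of $u$ and $\p_xu$ at $(t,x_j)$, understood as limits at $\pm\infty$, and define
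\begin{equation}
A_N(t;x_0,\dots,x_N):=\sum_{j=1}^N\Big[D_f(v_{j-1},v_j)+\frac\nu2(v'_{j-1}+v'_j)(v_j-v_{j-1})\Big].
\end{equation}

\begin{lemma}[Inscribed polygons]\label{lem:poly}
Let $n=1$. For every $N\ge1$, the maximum of $A_N(t;\cdot)$ over all partitions is nonincreasing in $t$.
\end{lemma}

\begin{proof}
Let $w:=f(u)-\nu\p_xu$ and $w_j:=w(t,x_j)$. Since $\p_tu=-\p_xw$, both $u$ and $w$ solve the linear equation $\p_tg+f'(u)\p_xg=\nu\p_x^2g$. On $\R$, their limits at $\pm\infty$ are independent of $t$ and are attained locally uniformly in $t$. The $j$-th term of $A_N$ equals
\[
\frac12(v_{j-1}w_j-v_jw_{j-1})+\frac12(v_{j-1}w_{j-1}-v_jw_j)-\int_{v_j}^{v_{j-1}}f(k)\dd k .
\]
When summed over $j$, the last two terms telescope to a constant. For $N\ge2$, the first consists of products of solutions in distinct variables. Hence
\begin{equation}\label{eq:AN}
\p_tA_N+\sum_jf'(v_j)\,\p_{x_j}A_N=\nu\sum_j\p_{x_j}^2A_N,
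\end{equation}
where the sums run over the free variables: $x_1,\dots,x_{N-1}$ on $\R$, and $x_1,\dots,x_N$ on $\T_L$.

We argue by induction, noting that $A_1$ is constant. Fix $s<T$ and $\eps>0$, and consider a maximum point of $A_N-\eps(t-s)$ over $t\in[s,T]$ and all partitions. By~\eqref{eq:AN}, either $t=s$ or two consecutive points coincide there. In the second case, the maximal value is at most
\[
\max A_{N-1}(t;\cdot)\le\max A_{N-1}(s;\cdot)\le\max A_N(s;\cdot).
\]
Letting $\eps\to0$ gives $\max A_N(T;\cdot)\le\max A_N(s;\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lip}, parts {\rm(i)} and {\rm(ii)}]
\textbf{Step 1.} \emph{The dimension-free bound}. We integrate by parts and use $|u|\le1$ and $\|\nabla^2u\|_{L^2}=\|\Delta u\|_{L^2}$:
\[
\cE^2\le\|\nabla u\|_{L^1}\int_M|\nabla u|^3\dd x\le-\int_Mu\div(|\nabla u|\nabla u)\dd x\le2\cE^{1/2}\|\Delta u\|_{L^2}.
\]
Thus $\|\Delta u\|_{L^2}\ge\cE^{3/2}/2$. By~\eqref{eq:balance}, $\cE'\le0$ whenever $\cE\ge2\Lambda/\nu$. This proves (i).

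\textbf{Step 2.} \emph{The optimal bound for $n=1$}. For $t\le\nu$, \eqref{eq:lip} follows from~\eqref{eq:gronwall}. The same estimate provides a time $s\in(0,\nu)$ with $\|\p_x^2u(s)\|_{L^2}\le C\nu^{-1}$. Since $\p_xu$ vanishes somewhere or at infinity,
\[
\|\p_xu(s)\|_{L^\infty}^2\le2\|\p_xu(s)\|_{L^2}\|\p_x^2u(s)\|_{L^2}\le C\nu^{-1}.
\]
For every partition, $|v_j|\le1$ and $\sum_j|v_j-v_{j-1}|\le1$. Hence $A_N(s;\cdot)\le C_f+C\sqrt\nu$ for all $N$. By Lemma~\ref{lem:poly}, the same bound holds at every time $t\ge\nu$.

Now refine the partition so that the oscillations of $u(t)$ and $\p_xu(t)$ on its intervals tend uniformly to zero. The terms $D_f$ contribute nothing in the limit, because $|D_f(a,b)|\le\Lambda|a-b|^2$. The remaining terms form Riemann--Stieltjes sums for $\nu\int\p_xu\dd u=\nu\cE(t)$. Therefore $\nu\cE(t)\le C_f+C\sqrt\nu$.
\end{proof}

The next proof starts from an analogue of~\eqref{eq:CS} which needs no explicit formula. Both are nonlinear counterparts of the reverse Poincar\'e inequality for diffusion semigroups; see~\cite[Section 4.7]{BGL}.

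\begin{proof}[Proof of the upper bound in Theorem~\ref{th:multi}]
Let $\kappa:=\min_{[b,a]}F''$, $\Lambda:=\max_{[b,a]}|F'|$ and $K:=D_F(a,b)/(a-b)$. Constants may depend on $F$, $a$, $b$, $n$ and an upper bound for $\|\nabla u_0\|_{L^1}$. We claim that
\begin{equation}\label{eq:claim}
\nu\cE(t)\le K\|(\p_1u_0)_-\|_{L^1}+C(\nu/t)^{1/4}\qquad\text{for }t\ge4\nu .
\end{equation}
This implies~\eqref{eq:multi}: use~\eqref{eq:gronwall} for $t\le T\nu$ and~\eqref{eq:claim} for $t\ge T\nu$, and let $\nu\to0$ and then $T\to\infty$. To prove the claim, fix $t\ge4\nu$ and set
\[
\eps:=(\nu/t)^{1/4},\qquad\tau:=\eps^2t\le t/2,\qquad s:=t-\tau,\qquad h:=\eps t,\qquad\rho:=(\Lambda+1)\tau .
\]

\textbf{Step 1.} \emph{A pointwise gradient bound}. Let $\cL:=\p_t+F'(u)\p_1-\nu\Delta$. Then $\cL\nabla u=-F''(u)\,\p_1u\,\nabla u$, and the maximum principle gives Oleinik's bound $\p_1u(t')\le1/(\kappa t')$ for all $t'>0$. For $t'\in(s,t]$, define
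\[
\theta:=\frac1{\kappa(t'-s)},\qquad r:=\theta-\p_1u\ge\frac\theta2,\qquad Z:=\frac{\nu|\nabla u|^2}r .
\]
We have
\[
\cL r=-\kappa\theta^2+F''(u)(\p_1u)^2\ge-F''(u)\,r\,(\theta+\p_1u).
\]
Since $Z$ is a convex function of $(\nabla u,r)$,
\[
\cL Z\le\frac{2\nu\nabla u\cdot\cL\nabla u}r-\frac Zr\cL r\le F''(u)Zr=\nu F''(u)|\nabla u|^2=-\cL\big(F(u)\big).
\]
Thus $Z+(F-l)(u)$ is a bounded subsolution for every affine function $l$, and $Z\to0$ uniformly as $t'\to s$. The comparison principle and the stochastic representation of solutions of $\cL q=0$ yield
\begin{equation}\label{eq:Z}
Z(t,x)\le(l-F)(u(t,x))+\mathbf E\big[(F-l)(u(s,X))\big].
\end{equation}
Here $X=x+\zeta e_1+B$, where $B$ is a centered Gaussian vector with covariance $2\nu\tau I$, and the random drift displacement satisfies $|\zeta|\le\Lambda\tau$.

From now on, $Z$ and $u$ are evaluated at time $t$ unless indicated otherwise. By~\eqref{eq:Z} with $l=0$, we have $Z\lesssim1$. Also $Z\le2\kappa\nu\tau|\nabla u|^2$, and the two bounds give $Z\lesssim\sqrt{\nu\tau}\,|\nabla u|$. As $\sqrt{\nu/\tau}=\eps$, we obtain
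\begin{equation}\label{eq:reduce}
\nu\cE(t)=\int_MZ\Big(\frac1{\kappa\tau}-\p_1u\Big)\dd x\le\int_MZ\,(\p_1u)_-\dd x+C\eps .
\end{equation}

\textbf{Step 2.} \emph{Comparison with a shock on a segment}. For $\xi\in M$, let $I_\xi$ be the segment from $\xi$ to $\xi+he_1$, taken in $\R^n$ in the periodic case. Put
\[
\xi^-:=\xi-\rho e_1,\qquad\xi^+:=\xi+(h+\rho)e_1,\qquad\alpha:=u(s,\xi^-),\qquad\beta:=u(s,\xi^+).
\]
Let $l$ be the affine function which agrees with $F$ at $\alpha$ and $\beta$ (the tangent, if $\alpha=\beta$). By convexity,
\[
(F-l)(k)\le2\Lambda\big[(k-\alpha)_++(\beta-k)_+\big]\qquad\text{for }k\in[b,a].
\]
Let $x\in I_\xi$, and write $B=B_1e_1+B'$ with $B'\perp e_1$. With probability at least $1-2\eps^2$ we have $|B_1|\le\tau$, and then $X$ lies on the segment from $\xi^-+B'$ to $\xi^++B'$. On this event, Oleinik's bound at time $s\ge t/2$ gives
\[
u(s,\xi^++B')-C\eps\le u(s,X)\le u(s,\xi^-+B')+C\eps .
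\]
Hence~\eqref{eq:Z} implies that
\begin{equation}\label{eq:Zseg}
Z\le g(u)+C\eps+C\omega(\xi)\qquad\text{on }I_\xi,
\end{equation}
where
\[
g:=(l-F)_+,\qquad\omega(\xi):=\sum_\pm\mathbf E\big|u(s,\xi^\pm+B')-u(s,\xi^\pm)\big| .
\]
The total variation bound gives $\int_M\omega\dd\xi\lesssim\sqrt{\nu\tau}=\eps^2h$.

\textbf{Step 3.} \emph{Averaging over segments}. By Oleinik's bound, $\int_{I_\xi}(\p_1u)_+\lesssim\eps$. Since $u$ is bounded, it follows that $\int_{I_\xi}(\p_1u)_-\lesssim1$. We also have $g\lesssim|\alpha-\beta|$ on $[b,a]$ and $\int_b^ag=|D_F(\alpha,\beta)|$. Writing $(\p_1u)_-=-\p_1u+(\p_1u)_+$, we find
\[
\int_{I_\xi}g(u)(\p_1u)_-\le|D_F(\alpha,\beta)|+C\eps|\alpha-\beta| .
\]
If $\alpha>\beta$, then
\[
0\le\frac{D_F(\alpha,\beta)}{\alpha-\beta}=\frac12\int_\beta^\alpha\Big(\frac1{\alpha-k}+\frac1{k-\beta}\Big)^{-1}F''(k)\dd k\le K,
\]
because the integral increases with the interval $[\beta,\alpha]$. If $\alpha\le\beta$, then $\beta-\alpha\lesssim\eps$ by Oleinik's bound, so $|D_F(\alpha,\beta)|\lesssim\eps|\alpha-\beta|$. In both cases, \eqref{eq:Zseg} gives
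\[
\int_{I_\xi}Z\,(\p_1u)_-\le K(\alpha-\beta)_++C\eps|\alpha-\beta|+C\eps\int_{I_\xi}|\p_1u|+C\omega(\xi).
\]
We integrate over $\xi\in M$ and divide by $h$. Since $\rho\lesssim\eps h$ and
\[
\int_M(\alpha-\beta)_+\dd\xi\le(h+2\rho)\|(\p_1u_0)_-\|_{L^1},\qquad\int_M|\alpha-\beta|\dd\xi\lesssim h,
\]
the result is $\int_MZ\,(\p_1u)_-\dd x\le K\|(\p_1u_0)_-\|_{L^1}+C\eps$. With~\eqref{eq:reduce}, this proves~\eqref{eq:claim}.
\end{proof}

It remains to prove the lower bounds. For the Burgers equation, we take a triangular wave which focuses slightly before the time of observation.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:AP}]
Let $t\in J$. Define $s$ by $1/s=1/t+\sqrt\nu$, and take $u_0=W_s$. Put $y_*:=\lambda_s/2=\lambda_t/2+O(\sqrt\nu)$. The density $\mu_0$ in~\eqref{eq:mu} is even, and on $[0,y_*]$ it is proportional to $e^{(y^2-y_*^2)/(4\sqrt\nu)}$. On this interval,
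\[
e^{-y_*(y_*-y)/(2\sqrt\nu)}\le e^{(y^2-y_*^2)/(4\sqrt\nu)}\le e^{-y_*(y_*-y)/(4\sqrt\nu)} .
\]
The mean of $y_*-|y|$ conditional on $|y|\le y_*$ is therefore $O(\sqrt\nu)$. Hence $\langle|y|\rangle_0\ge R:=\lambda_t/2-C\sqrt\nu$, and $0<R<1/2$ for small $\nu$. Since $\mu_0$ is even,
\[
\langle y^2\rangle_x=\frac{\langle y^2\cosh(xy/(2\nu t))\rangle_0}{\langle\cosh(xy/(2\nu t))\rangle_0}\ge\langle y^2\rangle_0\ge R^2\qquad\text{for all }x .
\]
The first inequality holds because both factors in the numerator are nondecreasing functions of $|y|$.

Let $Y(x):=\langle y\rangle_x=x-tu(t,x)$. By~\eqref{eq:cov}, $2\nu t\,Y'=\Var_x(y)\ge(R^2-Y^2)_+$. As $u$ is odd and periodic, $Y(\pm1/2)=\pm1/2$. Consequently,
\[
1+t^2\cE(t)=\int_{-1/2}^{1/2}(Y')^2\dd x\ge\frac1{2\nu t}\int_{-R}^R(R^2-Y^2)\dd Y=\frac{(2R)^3}{12\nu t}.
\]
This proves~\eqref{eq:lower}. The lower bound in~\eqref{eq:global} is the case $t=1$.
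\end{proof}

For general fluxes, we follow~\cite{AD} in bounding the maximal enstrophy from below by the energy lost in the inviscid limit.

\begin{proof}[Proof of Theorem~\ref{th:lip}{\rm(iii)} and of the optimality in Theorem~\ref{th:multi}]
We use Kuznetsov's estimate~\cite{Ku}. If $v$ is the entropy solution with a datum $v_0$ of bounded variation, and $\tilde v$ is the solution with viscosity $\tilde\nu$ and datum $\tilde v_0$, then
\begin{equation}\label{eq:kuz}
\|\tilde v(t)-v(t)\|_{L^1}\le\|\tilde v_0-v_0\|_{L^1}+C\sqrt{\tilde\nu t}\;\mathrm{TV}(v_0).
\end{equation}

Let $a_0,\dots,a_N$ be as in the definition of $C_f$, and let $v_0$ be the step function on $\R$ which jumps from $a_{j-1}$ to $a_j$ at $x=j$. Up to some time $t_0>0$, the entropy solution $v$ consists of $N$ separate Riemann solutions. Let $v^\eta$ be the solution with viscosity $\eta^2$ whose datum is $v_0$ mollified at scale $\eta$. The energy identity for $v^\eta$ and~\eqref{eq:kuz} give
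\begin{equation}\label{eq:energy}
\lim_{\eta\to0}\eta^2\int_0^{t_0}\|\p_xv^\eta\|_{L^2}^2\dd t=\frac12\int_\R\big(v_0^2-v(t_0)^2\big)\dd x+t_0\int_{a_N}^{a_0}kf'(k)\dd k .
\end{equation}
The right-hand side is a sum over the jumps. Consider a jump from $a$ down to $b$, and let $\hat f$ be the concave envelope of $f$ on $[b,a]$. In the Riemann solution, almost every level $k\in(b,a)$ travels with speed $\hat f'(k)$; see~\cite[Section 2.2]{HR}. This jump therefore contributes
\[
t_0\int_b^ak\,(f-\hat f)'(k)\dd k=t_0\int_b^a(\hat f-f)\dd k\ge t_0D_f(a,b).
\]
For an upward jump, the convex envelope gives the same lower bound. Hence
\[
\liminf_{\eta\to0}\ \sup_{t\le t_0}\eta^2\|\p_xv^\eta(t)\|_{L^2}^2\ge\sum_{j=1}^ND_f(a_{j-1},a_j).
\]

Given $\nu>0$, let $R:=\nu/\eta^2$ and $u(t,x):=v^\eta(t/R,x/R)$. Then $u$ solves~\eqref{eq:scl} with viscosity $\nu$, and $\nu\cE(Rt)=\eta^2\|\p_xv^\eta(t)\|_{L^2}^2$. Moreover, $\cE_0\lesssim\eta/\nu$, so~\eqref{eq:norm} holds for small $\eta$. Taking the supremum over $a_0,\dots,a_N$ proves Theorem~\ref{th:lip}(iii).

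Finally, in the setting of Theorem~\ref{th:multi}, let $v_0(x_1)$ equal $a$ on one half of $\T_L$ and $b$ on the other. Let $u_0$ be its mollification at a small fixed scale $\eta$, regarded as a function on $\T_L^n$. The right-hand side of~\eqref{eq:multi} then equals $L^{n-1}D_F(a,b)$. The energy identity, \eqref{eq:kuz} and the computation above show that
\[
\liminf_{\nu\to0^+}\ \nu\sup_{t\ge0}\cE(t)\ge L^{n-1}\big(D_F(a,b)-C\eta\big),
\]
with $C$ independent of $\eta$. Since $D_F(a,b)>0$ and $\eta$ is arbitrary, the constant in~\eqref{eq:multi} cannot be reduced.
\end{proof}

\end{document}
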